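\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hm}{\operatorname{hm}}

\begin{document}

\title[Gaussian fluctuations of the planar sandpile]
{Windings of spanning tree cycles and the Gaussian fluctuations
of the planar abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for the stationary abelian sandpile on
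$\Z^2$. The numbers of vertices of heights $0$, $1$, $2$ and $3$ in a large
region are asymptotically jointly Gaussian, with a covariance matrix of rank
three proportional to the area, and the height field converges to white noise.
The central limit theorem also holds in the interior of large finite domains.
Such a result was previously known for height $0$. The proof reads all the
heights from the windings of the fundamental cycles of one uniform spanning
tree.
\end{abstract}
\maketitle

\section{Introduction}

In the abelian sandpile, grains are dropped at random on the vertices of a
finite part of $\Z^2$. A vertex with four or more grains passes one to each
neighbor, and grains that cross the boundary are lost. Bak, Tang, and
Wiesenfeld \cite{BTW} proposed this as a model of self-organized criticality,
Dhar \cite{Dhar} found its stationary law, and Majumdar and Dhar \cite{MD}
matched the stationary configurations with spanning trees.

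The number of grains at a vertex, its height, is $0$, $1$, $2$ or $3$. The
probabilities of these values were written as integrals by Priezzhev
\cite{Priezzhev} and conjectured in closed form by Jeng, Piroux, and Ruelle
\cite{JPR}. Kenyon and Wilson \cite{KW} and Poghosyan, Priezzhev, and Ruelle
\cite{PPR} proved the conjecture. In particular the mean height is $17/8$.

Our subject is the fluctuation about these averages. We prove that the four
height fields converge jointly to white noise. For example, the number of
grains in an $L\times L$ square is $\frac{17}8L^2$ plus an asymptotically
Gaussian term whose variance is a positive constant times $L^2$.

The proof combines Temperley's correspondence with a bijection of
Bernardi \cite{Bernardi} and a decomposition according to the size of cycles.

\subsection{Recurrent sandpiles}

A \textbf{domain} is a finite connected set $\Lambda\subset\Z^2$ with connected
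complement. Contracting the complement to one vertex, the \textbf{sink}, gives
the wired graph of $\Lambda$, which is planar. Given
$\eta:\Lambda\to\{0,1,2,3\}$, a nonempty set $F\subset\Lambda$ is
\textbf{forbidden} if every $x\in F$ has more than $\eta(x)$ neighbors in $F$.
We call $\eta$ \textbf{recurrent} if no set is forbidden. The stationary law is
uniform on the recurrent configurations, and there are as many of these as
there are spanning trees of the wired graph \cite{Dhar,MD}. As $\Lambda$
exhausts the lattice, the laws converge to the stationary sandpile on $\Z^2$
\cite{AJ}. See \cite{Jarai} for a survey.

Height $0$ is special, because it corresponds to a leaf of the tree, which is a
local event. The other heights depend on which neighbors of a vertex are its
descendants, and this can be decided arbitrarily far away.

\subsection{Cycles and zippers}

In a planar graph, such a
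nonlocal question can be answered by a winding number. In \cite{KW} one puts a parallel
transport $z$ on the edges crossing a dual path, a zipper. The winding of a
cycle is then the derivative of its monodromy at $z=1$, and determinants can
detect it. Kenyon and Wilson use one zipper to compute one probability.

We use Temperley's dimers, which can be interpreted as such derivatives, at
every face at once. They tell us in which sense
each edge outside the tree runs around its fundamental cycle. Under Bernardi's
bijection these senses determine the heights, up to a correction from one edge
of each cycle. The senses form a determinantal process, and long cycles rarely
contribute a correction. The main work is to show that distant long cycles are
almost uncorrelated. For this we estimate a dual unit current in a graph
with a long branch contracted, uniformly in the shape of the branch.

\subsection{Applications to fluctuations}

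Let $\lambda_0,\dots,\lambda_3$ be test functions on $\R^2$.
Theorem~\ref{main} states that, as $L\to\infty$,
\begin{equation}\label{field}
 \Phi_L=\frac1L\sum_x\sum_{a=0}^3\lambda_a(x/L)
 \big(1_{\eta(x)=a}-\Pr[\eta(x)=a]\big)
\end{equation}
converges in law to a centered Gaussian of variance
$\sum_{a,b}\Sigma_{a,b}\int\lambda_a\lambda_b$. The matrix $\Sigma$ is the same
in the plane and in the interior of a domain. Its kernel consists only of the
constant vectors.

D\"urre \cite{Durre} proved the white noise limit for height $0$, and Kassel
and Wu \cite{KaWu} extended it to local patterns in spanning trees. Boutillier
\cite{Boutillier} studied the fluctuations of local patterns in dimer models,
and our treatment of short cycles is close to these works. The recent results
in \cite{CCRR,EJ} also concern height $0$. Correlations in which one bulk
height is positive and the others are $0$ were computed in \cite{PGPR,PR}. We
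know of no earlier central limit theorem on $\Z^2$ for the heights $1$, $2$,
$3$, or for the number of grains.

Logarithmic conformal field theory predicts that two positive heights at
distance $r$ have covariance of order $r^{-4}\log^2r$ \cite{JPR}, which
suggests a white noise limit. We neither use nor prove this prediction, and we
do not evaluate $\Sigma$ in closed form.

\section{Forms and dimers}

\subsection{Forms and charges}

Direct each edge $e$ of $\Z^2$ rightward or upward, from $e^-$ to $e^+$, and
let $e^\ell$ and $e^r$ be the faces to its left and right. We identify edges
and faces with their centers. We write $B(v,R)$ for a closed Euclidean disk,
and $B(R)=B(0,R)$. A \textbf{cell} is a vertex or a face. Set $K(e,b)=1$ if
$b\in\{e^+,e^\ell\}$, $K(e,b)=-1$ if $b\in\{e^-,e^r\}$, and $K(e,b)=0$
otherwise.

A \textbf{form} $\omega$ is a real function on edges. Its \textbf{charge}
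\[\partial\omega(b)=\sum_eK(e,b)\,\omega(e)\]
is its inflow at a vertex and its counterclockwise circulation at a face. For
$h$ on vertices and $U$ on faces, put $dh(e)=h(e^+)-h(e^-)$ and
$d^*U(e)=U(e^\ell)-U(e^r)$. These have charges $\Delta h$ and $\Delta U$, where
$\Delta$ is the positive Laplacian, and no charge on cells of the other kind.
Where a form has no charge, its horizontal and vertical components are
harmonic. We use freely the estimates for discrete harmonic functions in
\cite{LL}.

Let $a(x)=\frac1{2\pi}\log|x|+\text{const}+O(|x|^{-2})$ be the potential
kernel, so that $\Delta a=-\delta_0$. Define $J_x=-d\,a(\cdot-x)$ for a vertex
$x$ and $J_f=-d^*a(\cdot-f)$ for a face $f$. Then $\partial J_b=\delta_b$, and
\begin{equation}\label{decay}
 |\nabla^jJ_b(e)|\le C(1+|b-e|)^{-1-j}\qquad(j=0,1,2),
\end{equation}
where each $\nabla$ is a difference under a unit translation of $b$ or of $e$.
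Write $J[m]=\sum_bm(b)J_b$. By the maximum principle,
\begin{equation}\label{liouville}
 \omega=J[\partial\omega]\quad
 \text{if $\partial\omega$ has finite support and $\omega\to0$ at infinity.}
\end{equation}
The \textbf{half-turn} $x\mapsto-x$ reverses the directions of edges, so
\begin{equation}\label{odd}
 K(-e,-b)=-K(e,b),\qquad J_{-b}(-e)=-J_b(e).
\end{equation}

\subsection{Unit currents}

\begin{lemma}\label{current}
Let $U$ be the voltage of a unit current between two vertices of a finite
network with unit conductances. Suppose that the network looks like $\Z^2$ on a
square of half-side $2\rho$, and that $U$ is harmonic there. Then the current
on an edge at the center of the square is $O(1/\rho)$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the minimum and maximum of $U$ on the concentric
square of half-side $\rho$, and let $\tilde U$ be $U$ truncated to
$[\alpha,\beta]$. The edges that straddle any one level of $U$ carry a total
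current of at most $1$. Integrating over levels shows that $\tilde U$ has
energy at most $\beta-\alpha$. By the maximum principle, $\tilde U$ takes both
values $\alpha$ and $\beta$ on the boundary of each concentric square of
half-side $j\in[\rho,2\rho]$. That boundary therefore carries energy at least
$(\beta-\alpha)^2/(8j)$. Summing over $j$ gives $\beta-\alpha\le C$, and the
gradient estimate finishes the proof.
\end{proof}

In a domain $\Lambda$, fix a face $f_0$ of the wired graph at the sink. Let
$J^\Lambda_x=dU$, where $U$ is the voltage of the unit current from $x$ to the
sink. Let $J^\Lambda_f=d^*U$, where $U$ is the voltage of the unit current from
$f$ to $f_0$ in the dual graph. Then $J^\Lambda$ is the inverse of the square
matrix $K$ of the wired graph with the sink and $f_0$ omitted.

To treat both settings together, we fix $\eps>0$ and make the following
\textbf{standing assumption}: $Q$ is a set of vertices in $B(L/\eps)$, and
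$\Lambda$ is either $\Z^2$ or a domain containing every vertex within distance
$\eps L$ of $Q$. Constants may depend on $\eps$. When $\Lambda=\Z^2$ we put
$J^\Lambda=J$, and the sink and $f_0$ are at infinity. The symbols $\P,\E$
refer to the plane, and $\P_\Lambda,\E_\Lambda$ to $\Lambda$.

\begin{lemma}\label{gamma}
Let $\Gamma=J^\Lambda-J$. If $b$ and $e$ are within $\eps L/2$ of $Q$, then
$|\nabla^j\Gamma_b(e)|\le CL^{-1-j}$ for $j=0,1,2$. In particular $J^\Lambda$
satisfies \eqref{decay} there.
\end{lemma}

\begin{proof}
Take $b$ within $3\eps L/4$ of $Q$ and $e$ within $7\eps L/8$ of $Q$. If
$|b-e|\ge\eps L/16$, then $|\Gamma_b(e)|\le C/L$ by Lemma~\ref{current} and
\eqref{decay}. Since $\Gamma_b$ has no charge, it is harmonic in $e$, and the
maximum principle extends the bound to closer $e$. For each edge $e'$ in this
region, both $\sum_bK(e',b)J_b$ and $\sum_bK(e',b)J^\Lambda_b$ equal
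$\delta_{e'}$, so $\Gamma_b(e)$ is also harmonic in $b$. Now apply the gradient
estimate.
\end{proof}

\subsection{Dimers and zippers}

Let $T$ be the uniform spanning tree of the wired graph, or of $\Z^2$. The
latter is the weak limit of the former, and it and its dual are almost surely
one-ended trees \cite{Pemantle,BLPS}. A vertex $u\ne v$ is a
\textbf{descendant} of $v$ if its path to the sink passes through $v$. Each
edge $e\notin T$ closes a \textbf{fundamental cycle} $\gamma_e$, whose
\textbf{inside} is the side not containing $f_0$.

A \textbf{dimer} is a pair $(b,e)$ with $K(e,b)\ne0$. For a vertex $x$, the
dimer $(x,e)$ is present if $e$ is the first edge on the path from $x$ to the
sink. For a face $f$, the dimer $(f,e)$ is present if $e\notin T$ and $f$ is
inside $\gamma_e$. This is Temperley's correspondence.

\begin{theorem}[\cite{BP,Kenyon,KPW}]\label{det}
Distinct dimers $(b_1,e_1),\dots,(b_n,e_n)$ are all present with probability
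$\det\big[K(e_i,b_i)J^\Lambda_{b_i}(e_j)\big]_{i,j=1}^n$.
\end{theorem}

The face dimers are the monodromy derivatives mentioned in the introduction.
Run a zipper from $f$ to $f_0$ so that a counterclockwise loop around $f$ has
monodromy $z$. Let $e\notin T$ border $f$, and traverse $\gamma_e$ with $f$ on
the left at $e$. The derivative of its monodromy at $z=1$ is the indicator of
$(f,e)$. Likewise, in a domain, the harmonic section with boundary value $1$
has covariant gradient $\pm(z-1)J^\Lambda_f+O((z-1)^2)$. Indeed, the linear
term has unit circulation at $f$ and no charge at the vertices.

\section{Heights and cycles}

\subsection{Active edges}

Say that an edge $e=uv\notin T$ \textbf{enters} $v$ if the inside of $\gamma_e$
is on the left when $e$ is traversed from $u$ to $v$. It is \textbf{active} at
$v$ if in addition $u$ is a descendant of $v$. Let $D(v)$ be the number of
edges entering $v$, and let $A(v)$ be the number of edges active at $v$. Note
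that $D(v)$ is the sum of the indicators of four face dimers, one for each face
at $v$, and that the half-turn about $v$ permutes these dimers.

The following bijection is due to Bernardi \cite{Bernardi}; see \cite{CLB} for
an earlier relative, and \cite{Yuen} for the description of Bernardi's
orientation in the plane by the senses of cycles. We include the short proof.

\begin{theorem}\label{bijection}
In a domain, $T\mapsto 3-D+A$ is a bijection from spanning trees to recurrent
configurations.
\end{theorem}

\begin{proof}
Walk around $T$, keeping it on the left, starting at the sink in the face
$f_0$. The walk crosses each edge $e=uv\notin T$ twice, once near each
endpoint. The first crossing leads to the inside of $\gamma_e$, and a crossing
near $u$ goes from the right of $u\to v$ to its left. So $e$ enters $v$ exactly
when it is crossed first near $u$. The other vertices met between the first and
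last visits to $v$ are its descendants. Hence $\xi(v)=D(v)-A(v)$ counts the
edges $uv\notin T$ that are crossed near $u$ before the walk first reaches $v$.

Given a nonempty $F\subset\Lambda$, let $v$ be the first vertex of $F$ that is
reached. The edges counted by $\xi(v)$, and the edge by which $v$ is reached,
all come from outside $F$. So $v$ has at most $3-\xi(v)$ neighbors in $F$, and
$3-\xi$ is recurrent.

If $T\neq T'$, the two walks agree until they first meet, at some vertex $u$,
an edge $uv$ lying in only one of the trees, say $T$. Then $v$ has not yet been
reached, and $\xi_{T'}(v)>\xi_T(v)$. So the map is injective, and the two sets
have the same size.
\end{proof}

In the plane, the descendants of $v$ and the fundamental cycles of the edges at
$v$ are almost surely finite. Thus $D(v)$ and $A(v)$ can be read from a finite
part of $T$, and they have the same values in any large wired tree that agrees
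with $T$ on this part. Passing to the weak limit, we may take
\[\eta=3-D+A\]
on $\Z^2$ as well. For example, each dimer has probability $1/4$, so
$\E D(v)=1$. The mean height $17/8$ then gives $\E A(v)=1/8$, the known ratio
per vertex of unicycles to trees \cite{LP,KaWi}.

\subsection{Truncation}

Let $A_R(v)$ count the edges $e$ active at $v$ for which
$\gamma_e\subset B(v,R)$. Fix $\varphi:\{0,1,2,3\}\to[-1,1]$, and put
\begin{gather*}
 X_R(v)=\varphi\big(3-D(v)+A_R(v)\big),\\
 Y_R(v)=X_{2R}(v)-X_R(v),\qquad N_R(v)=A_{2R}(v)-A_R(v).
\end{gather*}
Then $X_R(v)\to\varphi(\eta(v))$ as $R\to\infty$, and $|Y_R|\le2N_R$. An edge
$uv$ is counted by $A_R(v)$ when the vertex dimers trace a path from $u$ to $v$
in $B(v,R)$ which $uv$ closes into a counterclockwise cycle. So $X_R(v)$ is a
polynomial in the indicators of finitely many dimers. It is invariant under the
half-turn about $v$.

\section{Long cycles}

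Here we bound the first two moments of the number of active edges with long
cycles. The counting rests on the familiar relation between active edges and
subgraphs with extra cycles; compare \cite{LP,KaWi}.

\begin{lemma}\label{beurling}
Suppose that the square of half-side $n$ centered at an endpoint of $e$ lies in
$\Lambda$. With probability $1-O(n^{-1/2})$, the endpoints of $e$ are joined by
a path of $T$ within this square.
\end{lemma}

\begin{proof}
The event is increasing, and on the edges of the square $T$ stochastically
dominates the wired tree of the square \cite{BLPS}. Generate the latter by
Wilson's algorithm \cite{Wilson}, starting from the two endpoints of $e$. By
the Beurling estimate \cite{LL}, the second walk reaches the boundary without
hitting the first branch with probability $O(n^{-1/2})$.
\end{proof}

Let $H$ be a finite subgraph of $\Lambda$, and let $F$ be a maximal forest in
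$H$. The trees containing $F$ correspond to the spanning trees of the graph in
which each component of $H$ is contracted. So the measure
$\P_\Lambda[F\subset T,\ T\setminus H\in\cdot\,]$ does not depend on $F$; in
the plane this follows by taking a limit. Let $\pi(H)$ be its total mass. On
the event $F\subset T$, each component of $H$ has a unique \textbf{exit}, the
vertex at which the paths to the sink leave it. The exits are determined by
$T\setminus H$.

Suppose that $H$ is the union of the cycles of one or two active edges. If one
of them, $e$, is active at $v$, then the path from $v$ to the sink begins with
an edge not in $\gamma_e$. So $v$ is an exit or has degree at least $3$ in $H$.
There are at most four such vertices, so $T\setminus H$ leaves boundedly many
choices for the active edges. Therefore
\begin{equation}\label{switch}
 \E_\Lambda\#\{\text{sets of one or two active edges whose cycles have union
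 $H$}\}\le C\pi(H).
\end{equation}

\begin{lemma}\label{long}
Fix $C_0\ge1$, and let $R\ge12$. Let $Q^+$ be the set of vertices within
$(C_0+3)R$ of $Q$, and suppose $Q^+\subset\Lambda$. Then
\begin{align}
 \sum_{v\in Q}\E_\Lambda[A(v)-A_R(v)]&\le C\,|Q^+|\,R^{-3/2},\label{first}\\
 \sum_{v\in Q}\ \sum_{|v'-v|\le C_0R}\E_\Lambda[N_R(v)N_R(v')]
 &\le C\,|Q^+|\,R^{-1/6}.\label{second}
\end{align}
\end{lemma}

\begin{proof}
A cycle $\gamma$ that contributes to \eqref{first} has diameter more than $R$.
It has at least $R$ edges $e$ within $R+1$ of $Q$, and
$\P_\Lambda[\gamma_e=\gamma]=\pi(\gamma)$ for each of them. By
Lemma~\ref{beurling},
\[R\sum_\gamma\pi(\gamma)\le\sum_e
 \P_\Lambda[e\notin T,\ \operatorname{diam}\gamma_e>R]\le C|Q^+|R^{-1/2},\]
where $e$ runs over the edges within $R+1$ of $Q$. With \eqref{switch}, this
proves \eqref{first}.

Let $\rho=R^{2/3}$. Since $N_R\le4$, the terms of \eqref{second} with
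$|v'-v|\le\rho$ add up to at most $C\rho^2|Q^+|R^{-3/2}=C|Q^+|R^{-1/6}$.

For the other terms, let $e$ and $e'$ be counted by $N_R(v)$ and $N_R(v')$. Put
$H=\gamma_e\cup\gamma_{e'}$, and let $t(H)$ be its number of maximal forests.
Both cycles have length at least $2R$. If they share no edge, then
$t(H)\ge4R^2$. Otherwise $H$ consists of three paths with common endpoints: one
of length $p$ containing $e$, one of length $p'$ containing $e'$, and a shared
one of length $q$. The first two form a cycle through $v$ and $v'$, so
$p+p'\ge2\rho$, and we may assume $p\ge\rho$. In both cases $t(H)\ge2R\rho$,
since in the second
\[t(H)=pp'+pq+p'q\ge p(p'+q).\]

Each maximal forest of $H$ is $H\setminus\{e_1,e_2\}$ for some pair of edges.
If it lies in $T$, then $H=\gamma_{e_1}\cup\gamma_{e_2}$. One of these two
cycles has diameter more than $R/2$, since $H$ contains a cycle of diameter
more than $R$. The edges $e_1,e_2$ are within $(C_0+2)R$ of $v$. So
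Lemma~\ref{beurling} gives
\[\sum_Ht(H)\pi(H)\le C|Q^+|\,R^2\,R^{-1/2}.\]
By \eqref{switch}, the remaining terms of \eqref{second} add up to at most
$C|Q^+|R^{3/2}/(R\rho)=C|Q^+|R^{-1/6}$.
\end{proof}

In the plane we may take $Q$ to be a large square. By translation invariance,
both estimates then hold for a single $v$, without the factor $|Q^+|$.

\section{The response of a branch}\label{response}

In this section $R\ge R_0$, a large absolute constant.

\subsection{Branch weights}

For a tree $S\subset B(2R)$ containing $0$, let $E_S$ be the event that every
$x\in S\setminus\{0\}$ forms a dimer with the first edge of its path to $0$ in
$S$. We call $S$ a \textbf{branch} if $0$ can be joined to infinity without
meeting the rest of $S$. For other trees $E_S$ is impossible. For a branch
$\P[E_S]>0$, by Wilson's algorithm started at $0$. A \textbf{branch weight} is
a random variable
\[W=1_{E_S}\,(1+\tau)^{D(0)},\qquad0\le\tau\le1/40.\]
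Let $W^\circ$ be its image under the half-turn.

\begin{lemma}\label{expand}
We can write $Y_R(0)=\sum_n\alpha_n(W_n+W_n^\circ)$, a finite sum in which the
$W_n$ are branch weights and $\sum_n|\alpha_n|\,\E W_n\le CR^{-3/2}$.
\end{lemma}

\begin{proof}
For a neighbor $u$ of $0$, let $I^R_u$ indicate that the edge $u0$ is counted
by $A_R(0)$. Extend $\varphi$ by zero to $\Z$. Newton's formula gives
\[Y_R(0)=\sum_{U\ne\varnothing}c_{|U|}(D(0))
 \Big(\prod_{u\in U}I^{2R}_u-\prod_{u\in U}I^R_u\Big),\]
where $U$ runs over sets of neighbors of $0$, and $c_k(D)$ is the $k$th forward
difference of $\varphi$ at $3-D$. The expression in parentheses is a sum of
indicators of disjoint events $E_S$, where $S$ is the union of the paths from
$U$ to $0$. Each of these events implies $N_R(0)\ge1$, so their probabilities
add up to $O(R^{-3/2})$ by \eqref{first}. On $\{0,\dots,4\}$, each $c_k$ is a
linear combination, with bounded coefficients, of the five functions
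$D\mapsto(1+j/160)^D$, $0\le j\le4$. Finally, average the resulting expansion
with its image under the half-turn.
\end{proof}

Fix a branch weight $W$. List as $(b_i,e_i)$ the vertex dimers of $E_S$ and the
four face dimers counted by $D(0)$. Put $w_i=K(e_i,b_i)$ for the former and
$w_i=\tau K(e_i,b_i)$ for the latter. Expanding $(1+\tau)^{D(0)}$ and using
Theorem~\ref{det}, we get $\E W=\det\A$, where
\[\A_{i,j}=w_iJ_{b_i}(e_j)+1[\text{$i=j$ and $b_i$ is a face}].\]
Since $\E W>0$, the matrix $\A$ is invertible. Given a form $\chi$, let $\mu$
be the row vector with $\mu\A=(\chi(e_j))_j$. We call the charge
$m=\sum_i\mu_iw_i\delta_{b_i}$ the \textbf{response} to $\chi$. Equivalently,
$m$ is the unique charge on $S\setminus\{0\}$ and the four faces at $0$ for
which $\tilde\chi=\chi-J[m]$ satisfies
\begin{equation}\label{conditions}
 \tilde\chi=0\text{ on the edges of $S$},\qquad
 m(b_j)=w_j\,\tilde\chi(e_j)\text{ for the four faces $b_j$}.
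\end{equation}

\subsection{A uniform bound}

\begin{lemma}\label{bound}
Let $h$ be harmonic with $|h|\le1$ on $B(4R)$, and let $m$ be the response to
$dh$. There is a charge $\hat m$ on $B(5R)$ with $\|\hat m\|_1\le C$ such that
$m-\hat m$ is the charge of a form supported in $B(4R)$. The constant $C$ is
absolute.
\end{lemma}

\begin{proof}
For a function $\psi$ on $S$, let $\bar\psi$ be its bounded harmonic extension
to $\Z^2$. Put $g=a-\overline{a|_S}$. This function is nonnegative and vanishes
on $S$, and $\Delta g=-\hm$, where
\[\hm(x)=\sum_{y\sim x}g(y)\qquad(x\in S)\]
is the harmonic measure of $S$ from infinity \cite[\S6.6]{LL}. By
\eqref{liouville}, $dg=-J[\hm]$. Since $S$ is a branch, $\hm(0)>0$. The
asymptotics of $a$ show that $g\ge c>0$ outside $B(3R)$.

We first treat the vertex charges. Let $\bar h=\overline{h|_S}$. By the maximum
principle, $|h-\bar h|\le Cg$ on $B(3R)$, and hence $|\Delta\bar h|\le C\hm$ on
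$S$. Put
\[\beta=\Delta\bar h(0)/\hm(0),\qquad m_0=\Delta\bar h-\beta\hm.\]
Then $|\beta|\le C$, the charge $m_0$ is supported on $S\setminus\{0\}$, and
$\|m_0\|_1\le C$. The form
\[\chi_0=dh-J[m_0]=d(h-\bar h-\beta g)\]
vanishes on the edges of $S$, and is at most $C\hm(0)$ in absolute value on the
edges at $0$.

Next let $f$ be a face at $0$. We construct the monodromy derivative at $f$ for
the graph in which $S$ is contracted. Delete from the dual lattice the edges
that cross $S$; it stays connected because $S$ is a tree. Let $U$ be the
voltage of the unit current from $f$ to the exterior of a large box. Consider
the form equal to $d^*U$ off $S$ and to $0$ on $S$, and let $\omega$ be a
subsequential limit as the box grows. Then $|\omega|\le1$, and $\partial\omega$
is $\delta_f$ plus a charge on $S$. By Lemma~\ref{current},
$|\omega(e)|\le C/|e|$ outside $B(3R)$. We cancel the charge at $0$ by setting
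\[\omega_f=\omega+\frac{\partial\omega(0)}{\hm(0)}\,dg.\]
This form vanishes on the edges of $S$. Its charge is $\delta_f$ plus a charge
on $S\setminus\{0\}$, and $\omega_f=J[\partial\omega_f]$ by \eqref{liouville}.
Since $|\partial\omega(0)|\le4$ and $\hm(0)\le1$,
\begin{equation}\label{face}
 |\omega_f|\le5\text{ on the edges at $0$},\qquad
 |\omega_f|\le\frac{C}{R\,\hm(0)}\text{ outside $B(3R)$}.
\end{equation}

Now try $m=m_0+\sum_it_i\,\partial\omega_{b_i}$, the sum being over the four
faces. The first condition in \eqref{conditions} holds, and the second reads
\[t_j=w_j\Big(\chi_0(e_j)-\sum_it_i\,\omega_{b_i}(e_j)\Big).\]
Since $|w_j|\le1/40$, this system is a contraction, and its solution has
$|t_j|\le C\hm(0)$. The factor $\hm(0)$ cancels the denominator in
\eqref{face}, so $|J[m]|\le C/R$ outside $B(3R)$.

Let $\hat m$ be the charge of the restriction of $J[m]$ to the edges outside
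$B(4R)$. It is carried by $O(R)$ cells near the boundary of $B(4R)$, and is
$O(1/R)$ at each. The difference $m-\hat m$ is the charge of the restriction of
$J[m]$ to the remaining edges.
\end{proof}

In the setting of the lemma, $J[m]=J[\hat m]$ outside $B(4R)$. Also
$\Gamma[m]=\Gamma[\hat m]$, because both $J$ and $J^\Lambda$ recover a finitely
supported form from its charge.

\subsection{Two branches}

\begin{proposition}\label{far}
There is a constant $C_0$ such that, if $R\le L/C_0$ and $v,v'\in Q$ are at
distance $r\ge C_0R$, then
\[\big|\Cov_\Lambda(Y_R(v),Y_R(v'))\big|\le Cr^{-3}.\]
Moreover $\E_\Lambda|Y_R(v)|\le CR^{-3/2}$ for every $v\in Q$.
\end{proposition}

\begin{proof}
Translate $v$ to $0$. Let $W$ be a branch weight at $0$ and $W'$ a branch
weight at $v'$; primes will denote objects belonging to $W'$. By
Lemma~\ref{expand}, it suffices to prove that $\E_\Lambda W\le C\,\E W$ and
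\begin{equation}\label{goal}
 \big|\Cov_\Lambda(W+W^\circ,W')\big|\le C\,\E W\,\E W'\,(R/r)^3.
\end{equation}

Let $y$ run over the $N=O(R)$ vertices on the outer boundary of
$B(6R)\cap\Z^2$. Let $H_y$ be the Poisson kernel, which is $O(1/R)$ on $B(4R)$.
Let $m_y$ be the response to $dH_y$, so that $\|\hat m_y\|_1\le C/R$ by
Lemma~\ref{bound}. Let $\ell_y$ be the signed indicator of a shortest lattice
path from $0$ to $y$. A form $\chi$ with no charge in $B(7R)$ is locally $dh$,
where $h$ is harmonic and $h(y)=\langle\ell_y,\chi\rangle$. Its response is
therefore
\begin{equation}\label{factor}
 \sum_y\langle\ell_y,\chi\rangle\,m_y.
\end{equation}

Suppose first that $\Lambda=\Z^2$. By Theorem~\ref{det},
\[\E[WW']=\det\begin{bmatrix}\A&\B\\ \B'&\A'\end{bmatrix}
 =\E W\,\E W'\,\det\big(I-\B\A'^{-1}\B'\A^{-1}\big),\]
where $\B_{i,j}=w_iJ_{b_i}(e'_j)$ and $\B'_{i,j}=w'_iJ_{b'_i}(e_j)$. The rows
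of $\B'\A^{-1}$ describe the responses of $W$ to the forms $w'_iJ_{b'_i}$, and
similarly for $\B\A'^{-1}$. So \eqref{factor} and the identity
$\det(I-XY)=\det(I-YX)$ turn the last determinant into $\det(I-PP')$, where
\[P_{y,y'}=\langle\ell'_{y'},J[\hat m_y]\rangle,\qquad
 P'_{y',y}=\langle\ell_y,J[\hat m'_{y'}]\rangle.\]
On $N\times N$ matrices we use the norm $N\max|P_{y,y'}|$, which is
submultiplicative and bounds the trace. By \eqref{decay}, the entries of $P$
and $P'$ are $O(1/r)$, so their norms are $O(R/r)$. If $C_0$ is large, we can
expand $\log\det(I-PP')$ in traces and obtain
\begin{equation}\label{trace}
 \Cov_\Lambda(W,W')=\E W\,\E W'\,\big(-\Tr PP'+O(R^3/r^3)\big).
\end{equation}

In a domain, use $J^\Lambda$ in the definitions of $\B,\B',P,P'$. The diagonal
blocks acquire the additional entries $w_i\Gamma_{b_i}(e_j)$, and
\eqref{factor} also applies to the forms $\Gamma_{b_i}$. The same reduction
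gives
\[\E_\Lambda W=\E W\det(I+P_0),\qquad
 \E_\Lambda[WW']=\E W\,\E W'\det\begin{bmatrix}I+P_0&P\\P'&I+P_0'\end{bmatrix},\]
where $(P_0)_{y,\tilde y}=\langle\ell_{\tilde y},\Gamma[\hat m_y]\rangle$. By
Lemma~\ref{gamma}, $P_0$ and $P_0'$ have norm $O(R/L)$. Thus
$\E_\Lambda W=\E W\,(1+O(R/L))$, and
\[\E_\Lambda[WW']=\E_\Lambda W\,\E_\Lambda W'\,
 \det\big(I-(I+P_0)^{-1}P(I+P_0')^{-1}P'\big).\]
Since $r\le CL$, we again obtain \eqref{trace}.

It remains to cancel the trace. Put $M(b,e)=\sum_y\hat m_y(b)\ell_y(e)$, so
that $\|M\|_1\le CR$, and define $M'$ in the same way. Then
\[\Tr PP'=\sum_{b,e,b',e'}M(b,e)M'(b',e')\,
 J^\Lambda_b(e')J^\Lambda_{b'}(e).\]
For $W^\circ$, use the images of the paths $\ell_y$ under the half-turn. By
\eqref{odd}, its kernel is $-M(-b,-e)$, and $\E W^\circ=\E W$. The traces for
$W$ and $W^\circ$ therefore add up to
\[\sum_{b,e,b',e'}M(b,e)M'(b',e')
 \Big(J^\Lambda_b(e')J^\Lambda_{b'}(e)
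 -J^\Lambda_{-b}(e')J^\Lambda_{b'}(-e)\Big).\]
The cell $-b$ and the edge $-e$ are translates of $b$ and $e$ by lattice
vectors of length $O(R)$. So the expression in parentheses is $O(R/r^3)$, and
the sum is $O(R^3/r^3)$. This proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{tail}
There is a $c>0$ such that, if $R_0\le R\le cL$ and $|\lambda|\le1$ on $Q$,
\[\Var_\Lambda\sum_{v\in Q}\lambda(v)Y_R(v)\le CL^2R^{-1/6}.\]
In the plane this holds for all $R\ge R_0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{far}, pairs at distance at least $C_0R$ contribute
$O(L^2/R)$. For closer pairs, the covariance is at most
$4\E_\Lambda[N_R(v)N_R(v')]+CR^{-3}$ in absolute value, and we apply
\eqref{second}. In the plane, Proposition~\ref{far} applies to every pair at
distance at least $C_0R$, since we may enlarge $L$. With the single-vertex form
of \eqref{second}, it gives $\sum_z|\Cov(Y_R(0),Y_R(z))|\le CR^{-1/6}$.
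\end{proof}

\section{Height fluctuations}

A \textbf{test function} is a bounded, compactly supported, almost everywhere
continuous function on $\R^2$. Fix test functions
$\lambda_0,\dots,\lambda_3$, and let $Q$ be the set of vertices $x$ for which
$x/L$ lies in one of their supports. We let $\Lambda$ vary with $L$, subject to
the standing assumption with a fixed $\eps$. Thus $\Lambda$ is $\Z^2$, or a
domain whose boundary stays at distance at least $\eps L$ from $Q$.

\subsection{Truncated heights}

Let $X^a_R$ be $X_R$ for $\varphi=1_{\{a\}}$. Let $\Phi_{L,R}$ be the sum
\eqref{field} with $1_{\eta(x)=a}$ replaced by $X^a_R(x)$, centered under
$\E_\Lambda$. By Lemma~\ref{moments} of the appendix, the series
\[\Sigma^R_{a,b}=\sum_z\Cov\big(X^a_R(0),X^b_R(z)\big)\]
converges absolutely.

\begin{proposition}\label{local}
For fixed $R$, the moments of $\Phi_{L,R}$ converge to those of a centered
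Gaussian of variance $\sum_{a,b}\Sigma^R_{a,b}\int\lambda_a\lambda_b$.
\end{proposition}

\begin{proof}
The case $k=1$ of Lemma~\ref{moments} shows that centering under $\E$ instead
of $\E_\Lambda$ changes $\Phi_{L,R}$ by $O(1/L)$, so we center under $\E$.

For $k\ge2$, the $k$th moment is $L^{-k}$ times a sum over
$z_1,\dots,z_k\in Q$. Let $\sigma(i)$ be the index of the point nearest to
$z_i$, with ties broken by the smallest index. All cycles of the map $\sigma$
have length two. By Lemma~\ref{moments}, the summand is at most
$C\prod_i(1+|z_i-z_{\sigma(i)}|)^{-2}$. Fix $\sigma$, with $p$ cycles, and sum
over the points, starting from the leaves. Each point not on a cycle gives a
factor $O(\log L)$, and each cycle gives $O(L^2)$. The total is
$O(L^{2p}\log^{k-2p}L)$, which is $o(L^k)$ unless $\sigma$ is a perfect
matching.

For a perfect matching, the terms in which some pair is more than $n$ apart
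contribute $O(n^{-2}L^k)$. Among the others, those with two pairs within
$\sqrt L$ of each other contribute $o(L^k)$. In the remaining terms, the
entries between different pairs in Theorem~\ref{det} tend to zero, as does
$\Gamma$. So the expectation is a product of covariances in the plane, up to
$o(1)$. For fixed $z$,
\[L^{-2}\sum_x\lambda_a(x/L)\lambda_b((x+z)/L)\to\int\lambda_a\lambda_b.\]
Letting $L\to\infty$ and then $n\to\infty$ gives Wick's formula.
\end{proof}

\subsection{The central limit theorem}

\begin{theorem}\label{main}
There is a positive semidefinite $4\times4$ matrix $\Sigma$, whose kernel
consists exactly of the constant vectors, with the following property. For any
test functions $\lambda_0,\dots,\lambda_3$, and for the stationary sandpile on
$\Z^2$ or on domains $\Lambda$ as above, $\Phi_L$ converges in law to a
centered Gaussian of variance
\[\sum_{a,b}\Sigma_{a,b}\int_{\R^2}\lambda_a\lambda_b.\]
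On $\Z^2$, the variance of $\Phi_L$ converges to the same value.
\end{theorem}

\begin{proof}
Let $R\ge R_0$ be a power of $2$, and let $R_L$ be the largest power of $2$
below $cL$. Summing Corollary~\ref{tail} over dyadic scales by Minkowski's
inequality gives
\[\|\Phi_{L,R_L}-\Phi_{L,R}\|_2\le CR^{-1/12}\]
for large $L$. By \eqref{first},
\[\|\Phi_L-\Phi_{L,R_L}\|_1\le CL\,R_L^{-3/2}\to0.\]
In the plane we can sum over all scales, and obtain
\begin{equation}\label{plane}
 \|\Phi_L-\Phi_{L,R}\|_2\le CR^{-1/12}.
\end{equation}
Take $\lambda_a=\varphi(a)1_{[0,1)^2}$. By \eqref{plane} and
Proposition~\ref{local}, the numbers $(\varphi^{\mathsf T}\Sigma^R\varphi)^{1/2}$
form a Cauchy sequence for each $\varphi$. So $\Sigma^R$ has a limit $\Sigma$.
The convergence statements follow on letting $L\to\infty$ and then
$R\to\infty$.

Constant vectors are clearly in the kernel of $\Sigma$. For the converse, work
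in a large square $\Lambda$. Call a vertex $x\in3\Z^2$ \textbf{free} if the
eight vertices around it lie in $\Lambda$ and have height $3$. A forbidden set
that contains one of these eight contains its four neighbors, hence all eight
and $x$. A forbidden set that contains none of them cannot contain $x$. In
either case, the height of $x$ has no effect on whether the set is forbidden.
Thus, given the set of free vertices and all other heights, the heights at the
free vertices are independent and uniform.

Raising heights to $3$ preserves recurrence, so a vertex of $3\Z^2$ away from
the boundary is free with probability at least $4^{-8}$. Let $s^2$ be the
variance of $\varphi$ under the uniform law on $\{0,1,2,3\}$. Conditioning as
above, we find
\[\Var_\Lambda\sum_{x\in[0,L)^2}\varphi(\eta(x))\ge4^{-8}s^2L^2/9.\]
Letting $\Lambda\to\Z^2$ and then $L\to\infty$ gives
$\varphi^{\mathsf T}\Sigma\varphi\ge4^{-8}s^2/9$. This is positive unless
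$\varphi$ is constant.
\end{proof}

\begin{corollary}
On $\Z^2$, the four random distributions
\[\frac1L\sum_x\big(1_{\eta(x)=a}-\Pr[\eta(x)=a]\big)\,\delta_{x/L},
 \qquad a=0,1,2,3,\]
converge jointly in law, in $H^{-s}_{\mathrm{loc}}(\R^2)$ for every $s>1$, to
white noise with covariance matrix $\Sigma$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} identifies the limit. By \eqref{plane} with $R$ fixed and
Lemma~\ref{moments}, the variance of $\Phi_L$ is bounded in terms of the
supports and sup norms of the test functions. So after multiplication by a
smooth cutoff, each distribution has a Fourier transform with uniformly bounded
second moment. Its $H^{-s}$ norm is then bounded in $L^2$ for every $s>1$, and
tightness follows from the compactness of the Sobolev embeddings.
\end{proof}

Taking $\lambda_a=a\,1_{[0,1)^2}$ in Theorem~\ref{main} gives the statement in
the introduction about the number of grains in a square.

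\appendix

\section{Moments of local observables}

For a polynomial $Z$ in the dimer indicators, write $Z(z)$ for its translate by
$z$.

\begin{lemma}\label{moments}
Let $Z_1,\dots,Z_k$ be polynomials in the indicators of finitely many dimers,
each invariant under the half-turn and with $\E Z_i=0$. For
$z_1,\dots,z_k\in Q$, let $\rho_i=\min_{j\ne i}|z_i-z_j|$, with $\rho_1=L$ if
$k=1$. Then for large $L$,
\[\Big|\E_\Lambda\prod_iZ_i(z_i)\Big|\le C\prod_i(1+\rho_i)^{-2},\]
where $C$ depends only on the polynomials and on $\eps$.
\end{lemma}

\begin{proof}
Write each $Z_i$ as a multilinear polynomial, averaged with its image under the
half-turn. Suppose that all its dimers lie in $B(n)$, and call $i$
\textbf{isolated} if $\rho_i\ge10n$. Multiply the factors that are not isolated
into one multilinear polynomial. Give it the index $0$, and set $\rho_0=1$.

Expand the product into monomials. By Theorem~\ref{det}, the expectation of
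each is a determinant of bounded size, with one block for each isolated index
and one for $0$. Write its matrix as $\mathcal D+\mathcal O$, where
$\mathcal D$ is block diagonal and is formed with the kernel $J$. Apart from
the row factors $K(e,b)$, the entries of $\mathcal O$ are $J^\Lambda_b(e)$
between different blocks and $\Gamma_b(e)$ within a block. Since $\rho_i\le CL$,
Lemma~\ref{gamma} shows that an entry of $\mathcal O$ in the rows of block $i$
and the columns of block $j$ is $O((\rho_i\rho_j)^{-1/2})$. A difference in the
row variable gains a factor $\rho_i^{-1}$, and a difference in the column
variable gains $\rho_j^{-1}$.

Expand $\det(\mathcal D+\mathcal O)$ as a signed sum of minors of $\mathcal O$
times complementary minors of $\mathcal D$. In a nonzero term, the minor of
$\mathcal O$ uses equally many rows and columns of block $i$, say $n_i$, and
the sign is a product of signs of the blocks. Now sum over the monomials. The
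expectation becomes a sum of boundedly many terms
\[\prod_iM_i^{(n_i)}(\mathbf b_i,\mathbf e_i)\ \times\
 (\text{the minor with rows $\mathbf b_i$ and columns $\mathbf e_i$}).\]
Here the row factors have been absorbed in the bounded coefficients
$M^{(n_i)}_i$, which depend only on block $i$. The minor is
$O(\prod_i\rho_i^{-n_i})$.

Let $i$ be isolated. If $n_i=0$, its coefficient is $\E Z_i=0$. If $n_i\ge2$,
we already have the factor $\rho_i^{-2}$. Suppose $n_i=1$, and use coordinates
centered at $z_i$. By \eqref{odd}, the half-turn preserves the block of
$\mathcal D$ and changes the sign of the absorbed row factor. So
$M_i^{(1)}(-b,-e)=-M_i^{(1)}(b,e)$. We may therefore replace the minor by half
the difference of its values at $(b,e)$ and $(-b,-e)$, which gains another
factor $\rho_i^{-1}$. This can be done for all such $i$ at once, since each
entry is differenced at most once in each of its two variables. Every isolated
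index thus contributes $\rho_i^{-2}$, and the other $\rho_i$ are bounded.
\end{proof}

\begin{thebibliography}{PGPR10}

\bibitem[AJ04]{AJ} S.~R. Athreya and A.~A. J\'arai, \emph{Infinite volume limit
for the stationary distribution of abelian sandpile models}, Comm. Math. Phys.
\textbf{249} (2004), 197--213.

\bibitem[BTW88]{BTW} P.~Bak, C.~Tang, and K.~Wiesenfeld, \emph{Self-organized
criticality}, Phys. Rev. A \textbf{38} (1988), 364--374.

\bibitem[BLPS01]{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm,
\emph{Uniform spanning forests}, Ann. Probab. \textbf{29} (2001), 1--65.

\bibitem[Ber08]{Bernardi} O.~Bernardi, \emph{Tutte polynomial, subgraphs,
orientations and sandpile model: new connections via embeddings}, Electron. J.
Combin. \textbf{15} (2008), R109.

\bibitem[Bou07]{Boutillier} C.~Boutillier, \emph{Pattern densities in
non-frozen planar dimer models}, Comm. Math. Phys. \textbf{271} (2007), 55--91.

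\bibitem[BP93]{BP} R.~Burton and R.~Pemantle, \emph{Local characteristics,
entropy and limit theorems for spanning trees and domino tilings via
transfer-impedances}, Ann. Probab. \textbf{21} (1993), 1329--1371.

\bibitem[CCRR23]{CCRR} L.~Chiarini, A.~Cipriani, A.~Rapoport, and W.~Ruszel,
\emph{Fermionic Gaussian free field structure in the Abelian sandpile model and
uniform spanning tree}, arXiv:2309.08349.

\bibitem[CLB03]{CLB} R.~Cori and Y.~Le~Borgne, \emph{The sand-pile model and
Tutte polynomials}, Adv. in Appl. Math. \textbf{30} (2003), 44--52.

\bibitem[Dha90]{Dhar} D.~Dhar, \emph{Self-organized critical state of sandpile
automaton models}, Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem[D\"ur09]{Durre} M.~D\"urre, \emph{Conformal covariance of the Abelian
sandpile height one field}, Stochastic Process. Appl. \textbf{119} (2009),
2725--2743.

\bibitem[EJ26]{EJ} M.~W. Elvidge and A.~A. J\'arai, \emph{Scaling and partial
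universality of the height zero probability in the 2D Abelian sandpile},
arXiv:2607.26169.

\bibitem[J\'ar18]{Jarai} A.~A. J\'arai, \emph{Sandpile models}, Probab. Surv.
\textbf{15} (2018), 243--306.

\bibitem[JPR06]{JPR} M.~Jeng, G.~Piroux, and P.~Ruelle, \emph{Height variables
in the Abelian sandpile model: scaling fields and correlations}, J. Stat. Mech.
(2006), P10015.

\bibitem[KaWi16]{KaWi} A.~Kassel and D.~B. Wilson, \emph{The looping rate and
sandpile density of planar graphs}, Amer. Math. Monthly \textbf{123} (2016),
19--39.

\bibitem[KaWu15]{KaWu} A.~Kassel and W.~Wu, \emph{Transfer current and pattern
fields in spanning trees}, Probab. Theory Related Fields \textbf{163} (2015),
89--121.

\bibitem[Ken97]{Kenyon} R.~Kenyon, \emph{Local statistics of lattice dimers},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 591--618.

\bibitem[KPW00]{KPW} R.~W. Kenyon, J.~G. Propp, and D.~B. Wilson, \emph{Trees
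and matchings}, Electron. J. Combin. \textbf{7} (2000), R25.

\bibitem[KW15]{KW} R.~W. Kenyon and D.~B. Wilson, \emph{Spanning trees of
graphs on surfaces and the intensity of loop-erased random walk on planar
graphs}, J. Amer. Math. Soc. \textbf{28} (2015), 985--1030.

\bibitem[LL10]{LL} G.~F. Lawler and V.~Limic, \emph{Random walk: a modern
introduction}, Cambridge University Press, 2010.

\bibitem[LP14]{LP} L.~Levine and Y.~Peres, \emph{The looping constant of
$\Z^d$}, Random Structures Algorithms \textbf{45} (2014), 1--13.

\bibitem[MD92]{MD} S.~N. Majumdar and D.~Dhar, \emph{Equivalence between the
Abelian sandpile model and the $q\to0$ limit of the Potts model}, Physica A
\textbf{185} (1992), 129--145.

\bibitem[Pem91]{Pemantle} R.~Pemantle, \emph{Choosing a spanning tree for the
integer lattice uniformly}, Ann. Probab. \textbf{19} (1991), 1559--1574.

\bibitem[PGPR10]{PGPR} V.~S. Poghosyan, S.~Y. Grigorev, V.~B. Priezzhev, and
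P.~Ruelle, \emph{Logarithmic two-point correlators in the Abelian sandpile
model}, J. Stat. Mech. (2010), P07025.

\bibitem[PPR11]{PPR} V.~S. Poghosyan, V.~B. Priezzhev, and P.~Ruelle,
\emph{Return probability for the loop-erased random walk and mean height in the
Abelian sandpile model: a proof}, J. Stat. Mech. (2011), P10004.

\bibitem[PR17]{PR} A.~Poncelet and P.~Ruelle, \emph{Multipoint correlators in
the Abelian sandpile model}, J. Stat. Mech. (2017), 123102.

\bibitem[Pri94]{Priezzhev} V.~B. Priezzhev, \emph{Structure of two-dimensional
sandpile. I. Height probabilities}, J. Stat. Phys. \textbf{74} (1994),
955--979.

\bibitem[Wil96]{Wilson} D.~B. Wilson, \emph{Generating random spanning trees
more quickly than the cover time}, Proc. 28th ACM Symposium on Theory of
Computing, 1996, pp.~296--303.

\bibitem[Yue17]{Yuen} C.~H. Yuen, \emph{Geometric bijections between spanning
trees and break divisors}, J. Combin. Theory Ser. A \textbf{152} (2017),
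159--189.

\end{thebibliography}

\end{document}
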